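\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the characterization of split circle graphs\\ by forbidden induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circle graph records which chords of a circle cross, and a split graph is a graph whose vertices can be divided into a clique and an independent set. The split graphs that are circle graphs were characterized by forbidden induced subgraphs in Pardal's thesis and by Bonomo-Braberman, Dur\'an, Pardal and Safe, through a long case analysis and an auxiliary theory of $2$-nested matrices. We give a short proof of both directions of this theorem. The clique is drawn as a set of diameters, which leaves two opposite positions for each remaining chord, and a parity argument chooses between them. The only result used without proof is Tucker's theorem on the consecutive-ones property.

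\medskip
\noindent\textbf{Keywords:} circle graphs, split graphs, forbidden induced subgraphs, Tucker matrices.
\end{abstract}

\section{Introduction}

A graph is a \emph{circle graph} if its vertices can be represented by chords of a circle, with distinct endpoints, so that adjacent vertices correspond exactly to crossing chords. The class goes back to Even and Itai~\cite{EI}, and no list of forbidden induced subgraphs is known for it as a whole. For split graphs such a list was obtained in Part~I of Pardal's thesis~\cite{P} and published by Bonomo-Braberman, Dur\'an, Pardal and Safe~\cite{BDPS}. We give a short proof of their result, Theorem~\ref{thm:main} below.

The idea is as follows. The chords of the clique cross pairwise, so they can be drawn as diameters. The neighborhood of any other vertex must then be an arc in the circular order of the diameters, and its chord has two opposite positions available. Each pair of overlapping neighborhoods imposes one equation modulo~$2$ on these choices. The equations are solvable if they are consistent along every chordless cycle of overlapping neighborhoods. In the absence of forbidden subgraphs there are only two kinds of such cycles: odd ones that wind once around the clique, and even ones that do not wind around it. Both kinds are consistent.

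Section~\ref{sec:prelim} states the theorem and translates circle models into families of intervals. Section~\ref{sec:matrices} contains four lemmas on matrices, from which Section~\ref{sec:proof} builds a circle model. The Appendix shows that the forbidden graphs have none.

\subsection{Known characterizations of circle graphs}

Circle graphs have been characterized by a system of linear equations (Naji~\cite{N}), and by obstructions under local complementation (Bouchet~\cite{B}) and under pivoting (Geelen and Oum~\cite{GO}). Forbidden induced subgraphs are known within a few classes, among them the $P_4$-tidy and the linear-domino graphs~\cite{BDGS}.

The proof for split graphs in~\cite{P,BDPS}, the only one we know of, starts from Gallai's theorem on comparability graphs, which places a tent, a $4$-tent, a co-$4$-tent or a net in any counterexample. Around each of the first three, the clique is cut into six or eight parts. Each part receives a matrix with labeled and precolored rows, to which a characterization of $2$-nested matrices~\cite{P,DPS} is applied. The net is handled by split decomposition, and the forbidden graphs are shown to be non-circle by Bouchet's theorem. We use none of these steps. Tucker's theorem is an input to both proofs.

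Several of our ingredients have earlier sources. The overlap graph is due to Fulkerson and Gross~\cite{FG}. Pardal, Dur\'an, Grippo and Safe~\cite{PDGS} showed that, for a matrix with the consecutive-ones property, an odd cycle in it yields one of the matrices $F_0$, $F_1(k)$, $F_2(k)$. Lemma~\ref{lem:cycles} extends this, by an argument that needs no ordering of the columns. The first paragraph of the proof of Lemma~\ref{lem:circular} is a known reduction, due to Tucker~\cite{T71}, Dom, Guo and Niedermeier~\cite{DGN} and Safe~\cite{S}. Circular orderings of the clique have also been used for the larger class of word-representable split graphs~\cite{KP,SH}. The parity criterion in Section~\ref{sec:hole} is Harary's criterion for balance~\cite{H}. We prove all of these in the form we need.

\subsection{Basic definitions and notation}

We write $[a,b]=\{a,a+1,\dots,b\}$ and call such a set an \emph{interval}. All matrices have entries $0$ and $1$. A row is identified with the set of columns in which it has a $1$; zero rows are ignored and equal rows are identified. Two sets are \emph{nested} if one contains the other, and they \emph{overlap} if they are neither nested nor disjoint. The \emph{overlap graph} of a matrix has the rows as vertices, with an edge for each overlapping pair. Triangles count as chordless cycles.

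A matrix \emph{contains} $M$ if some submatrix equals $M$ up to permutations of rows and columns. We write $M^*$ for $M$ with a zero column appended. A matrix has the \emph{consecutive-ones property} (C1P) if some linear ordering of its columns makes every row an interval. A \emph{circular-ones ordering} is a circular ordering of the columns that makes every row an \emph{arc}, that is, a set of cyclically consecutive columns.

We write $G=(K,S)$ for a split graph with clique $K\neq\emptyset$ and independent set $S$. Its matrix $A(S,K)$ has column set $K$ and rows $N(s)$, $s\in S$. Conversely, each matrix $M$ defines a split graph $G(M)$. If $A(S,K)$ contains $M$, then $G(M)$ is an induced subgraph of $G$.

\section{Preliminaries}\label{sec:prelim}

Let $\Pi(m)$ stand for the $m-1$ rows $\{1,2\},\{2,3\},\dots,\{m-1,m\}$. We need the following matrices.
\[
\begin{array}{lll}
\text{matrix} & \text{columns} & \text{rows}\\ \hline
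M_I(k),\ k\ge3 & [1,k] & \Pi(k),\ \{1,k\}\\
M_{II}(k),\ k\ge4 & [1,k] & \Pi(k-1),\ [2,k],\ [1,k-2]\cup\{k\}\\
M_{III}(k),\ k\ge3 & [1,k+1] & \Pi(k),\ [2,k-1]\cup\{k+1\}\\
M_{IV} & [1,6] & \{1,2\},\ \{3,4\},\ \{5,6\},\ \{2,4,6\}\\
M_V & [1,5] & \{1,2\},\ \{3,4\},\ [1,4],\ \{1,4,5\}\\ \hline
M_0 & [1,4] & \{1,2,4\},\ \{2,3,4\},\ \{1,3,4\}\\
F_0 & [1,5] & [1,3],\ [2,4],\ [3,5]\\
F_1(k),\ k\ge5\text{ odd} & [1,k-1] & \Pi(k-1),\ [1,k-2],\ [2,k-1]\\
F_2(k),\ k\ge5\text{ odd} & [1,k] & \Pi(k),\ [2,k-1]
\end{array}
\]
Those in the upper part of the table are the \emph{Tucker matrices}.

\begin{theorem}[Tucker~\cite{T72}]\label{thm:tucker}
The minimal matrices without the C1P are exactly the Tucker matrices. That is, a matrix has the C1P if and only if it contains no Tucker matrix, and no Tucker matrix contains another.
\end{theorem}

We call a copy of $M_I(k)$ in a matrix a \emph{hole} of length $k$. It consists of rows $R_1,\dots,R_k$ and columns $c_1,\dots,c_k$ such that $R_i$ contains $c_i$, $c_{i+1}$ and no other $c_j$, with indices modulo $k$. The graph $G(M_I(k))$ is the \emph{$k$-sun}. Adding a vertex adjacent precisely to its $k$ clique vertices gives the \emph{$k$-sun with center}, which is $G(M_I(k)^*)$. The graph $G(M_0)$ is known as tent${}\vee K_1$.

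As in~\cite[Part~I, Chapter~4]{P}, the family $\cT$ consists of tent${}\vee K_1$, the $k$-suns with center for odd $k\ge3$, and the graphs $G(M)$ for all Tucker matrices $M$ except $M_I(k)$ with $k$ odd and $M_{III}(k)$ with $k\ge5$ odd. The family $\cF$ consists of $G(F_0)$ and of $G(F_1(k))$ and $G(F_2(k))$ for odd $k\ge5$.

\begin{theorem}[\cite{P,BDPS}]\label{thm:main}
A split graph is a circle graph if and only if none of its induced subgraphs belongs to $\cT\cup\cF$.
\end{theorem}

For odd $k\ge5$, deleting the last column of $M_{II}(k)$ or $M_{III}(k)$ leaves $F_1(k)$ or $F_2(k)$, respectively. It therefore makes no difference whether these two series are listed in $\cT$.

Both directions of the proof rest on the next lemma. When $K$ is identified with $\Z_n$, a \emph{lift} of a row $R$ is an interval that reduction modulo $n$ maps bijectively onto $R$.

\begin{lemma}\label{lem:model}
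A split graph $G=(K,S)$ with $|K|=n$ is a circle graph if and only if one can identify $K$ with $\Z_n$ and choose a lift $I_R$ of each row $R$ of $A(S,K)$ so that
\begin{equation}\label{eq:laminar}
\text{no two of the intervals } I_R+2tn \quad (R\text{ a row},\ t\in\Z) \quad\text{overlap.}
\end{equation}
\end{lemma}

\begin{proof}
View the circle as $\mathbb{R}/2n\Z$, and ignore the isolated vertices of $S$. Given the lifts, represent $i\in K$ by the diameter with endpoints $i$ and $i+n$. Choose distinct numbers $\delta_s\in(0,\frac12)$ for $s\in S$, with $\delta_s<\delta_{s'}$ whenever $|N(s)|<|N(s')|$. If $I_{N(s)}=[a,b]$, represent $s$ by the chord with endpoints $a-\delta_s$ and $b+\delta_s$. It crosses exactly the diameters in $N(s)$. By~\eqref{eq:laminar} and the choice of the $\delta_s$, no two of these chords cross.

Conversely, take a circle model. Each chord of $K$ has $n-1$ endpoints of the other chords of $K$ on either side. Since only the circular order of the endpoints matters, we may assume that the chords of $K$ are the diameters above. For each row $R$, take the chord of a vertex with neighborhood $R$, and choose one of its two sides that has at most $n$ integer points. No two of these points are opposite, so they are the image of a lift $I_R$ of $R$.

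The chosen sides of two noncrossing chords are nested, are disjoint, or together cover the circle. In the last case they share no integer point, because they cover $2n$ integer points and each has at most $n$. So the $I_R$ are pairwise nested or disjoint modulo $2n$. This gives~\eqref{eq:laminar}, as reduction modulo $2n$ is injective on the union of two intersecting intervals of size at most $n$.
\end{proof}

\section{Tame matrices}\label{sec:matrices}

The overlap graphs of $M_I(3)$ and $F_0$ are both triangles. The lifts $[1,2]$, $[3,4]$, $[5,6]$ show that the $3$-sun is a circle graph, whereas $G(F_0)$ is not one. The difference is that the first triangle winds around the columns. To exploit this in general, we first classify the chordless cycles of the overlap graph, and then find a circular ordering in which winding is well defined. We need three properties.

\begin{definition}
A matrix $A$ is \emph{tame} if the following hold.
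\begin{enumerate}
\item[(a)] Among any three rows with a common column, two are nested.
\item[(b)] Every hole has odd length, no row of $A$ contains all its columns, and every column of $A$ lies in one of its rows.
\item[(c)] $A$ contains no Tucker matrix other than holes, and no $F_1(k)$ or $F_2(k)$ with $k\ge5$ odd.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tame}
If no induced subgraph of $G=(K,S)$ belongs to $\cT\cup\cF$, then $A(S,K)$ is tame.
\end{lemma}

\begin{proof}
A violation of (b) gives an even sun or an odd sun with center. Property (c) follows from the definition of the families, since $M_{III}(k)$ contains $F_2(k)$ for odd $k\ge5$.

For (a), let $R_1,R_2,R_3$ be pairwise non-nested rows with a common column. If each has a column outside the other two, we get $M_{III}(3)$. So let $R_2\subseteq R_1\cup R_3$. A column of $R_2\setminus R_3$ then lies in $R_1$, and a column of $R_2\setminus R_1$ lies in $R_3$. If $(R_1\cap R_3)\setminus R_2$ has a column, these three columns and the common one give $M_0$. Otherwise, we use a column of $R_1\setminus R_2$ and one of $R_3\setminus R_2$ in place of the third, and get $F_0$.
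\end{proof}

\subsection{Cycles of overlapping rows}

\begin{lemma}\label{lem:cycles}
Let $R_1,\dots,R_k$ be a chordless cycle in the overlap graph of a tame matrix. Then one of the following holds:
\begin{enumerate}
\item[(i)] $k$ is odd and $R_1,\dots,R_k$, in this order, are the rows of a hole;
\item[(ii)] $k$ is even and, after a cyclic renumbering, $R_k$ contains $R_2,\dots,R_{k-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a row of the cycle \emph{large} if it contains another row of the cycle. Two nonconsecutive rows that are not large are disjoint.

Suppose no row is large, and choose $c_i\in R_{i-1}\cap R_i$ for each $i$ modulo $k$. Then $c_i$ lies in no third row of the cycle. For $k\ge4$ this follows from disjointness, and for $k=3$ from (a). We have a hole, and $k$ is odd by (b).

Now suppose some row $R$ is large, so that $k\ge4$. If $X\subseteq R$ and $Y$ overlaps $X$ but not $R$, then $Y\subseteq R$, because $Y$ meets $R$ and cannot contain it. The $k-3$ rows other than $R$ and its two neighbors form a path, and none of them overlaps $R$. Hence $R$ contains them all. In particular any two large rows are consecutive, since otherwise each would contain the other. So we may assume that the large rows are $R_{p+1},\dots,R_k$, where $p=k-1$ or $p=k-2$. It remains to show that $k$ is even. Choose
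\[
c_1\in R_1\setminus R_k,\qquad c_i\in R_{i-1}\cap R_i\quad(2\le i\le p),\qquad c_{p+1}\in R_p\setminus R_{p+1}.
\]
We have $c_1\notin R_2$ and $c_{p+1}\notin R_{p-1}$, because $R_2\subseteq R_k$ and $R_{p-1}\subseteq R_{p+1}$. By disjointness, then, the rows $R_1,\dots,R_p$ restrict on these columns to $\Pi(p+1)$. The row $R_k$ contains $R_2,\dots,R_{k-2}$ and restricts to $\{c_2,\dots,c_{k-1}\}$. If $p=k-2$, then also $R_{k-1}$ contains $R_1,\dots,R_{k-3}$ and restricts to $\{c_1,\dots,c_{k-2}\}$. For odd $k$ this would be $F_2(k)$ or $F_1(k)$, contrary to (c).
\end{proof}

\subsection{Circular orderings}

\begin{lemma}\label{lem:circular}
Every tame matrix $A$ has a circular-ones ordering.
\end{lemma}

\begin{proof}
Suppose not. Fix a column, and obtain $A'$ by complementing the rows that contain it, so that this column becomes zero. The complement of an arc is an arc, so $A'$ does not have the C1P. By Theorem~\ref{thm:tucker}, $A'$ contains $M^*$ for some Tucker matrix $M$. Complementing the last two rows of $M_{II}(k)^*$, or the last row of $M_{III}(k)$, gives $M_I(k)^*$, and complementing the row $[1,4]$ of $M_V^*$ gives $M_{IV}$ (all up to permutations). Thus $A$ contains a matrix obtained from $M_{IV}$ or $M_I(k)^*$ by complementing some rows.

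\smallskip
\emph{Case 1: $M_{IV}$.} Complementing the row $\{2,4,6\}$ amounts to exchanging columns $1$ with $2$, $3$ with $4$, and $5$ with $6$, so we may assume that it is not complemented. If no other row is complemented we have $M_{IV}$, and if exactly one is, we have a copy of $M_V$. Both contradict (c). If at least two are, say $\{1,2\}$ and $\{3,4\}$, then the rows $\{3,4,5,6\}$, $\{1,2,5,6\}$, $\{2,4,6\}$ contradict (a).

\smallskip
\emph{Case 2: $M_I(k)^*$.} Let $z$ be its zero column. The complemented rows all contain $z$ and are pairwise non-nested, so by (a) there are at most two of them. If there is none, (b) fails. If there is one, we have $M_{III}(k)$. So there are two, and by symmetry they are the complements of $\{1,k\}$ and $\{j,j+1\}$ with $k/2\le j\le k-1$. On the columns $1,\dots,j,z$ we find the rows
\[
\Pi(j),\qquad [2,j]\cup\{z\},\qquad [1,j-1]\cup\{z\}.
\]
For $j\ge3$ they form $M_{II}(j+1)$, contrary to (c). So $j=2$ and $k\le4$. If $k=3$, they form a hole whose rows all miss column $3$. If $k=4$, the columns $1,2,3,4$ carry a hole of length $4$. Both contradict (b).
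\end{proof}

Identify the columns with $\Z_n$ along a circular-ones ordering. If a row $R$ is not all of $\Z_n$, its lifts are the maximal intervals in its preimage in $\Z$. They are pairwise disjoint and are the translates of one of them by multiples of $n$. Every lift of a row contained in $R$ lies in a lift of $R$. By (b), this applies to all rows of a tame matrix with a hole.

\begin{lemma}\label{lem:normal}
Let $A$ be a tame matrix with a hole. In any circular-ones ordering of $A$, a lift of one row meets at most one lift of another.
\end{lemma}

\begin{proof}
Suppose a lift $I$ of $X$ meets two lifts of $Y$. Then it meets two successive ones, $J$ and $J+n$, so each term of the sequence $\dots,J,I,J+n,I+n,\dots$ meets the next. Therefore
\begin{equation}\label{eq:cover}
\text{any two cyclically consecutive columns lie both in $X$ or both in $Y$.}
\end{equation}
Replace $X$ and $Y$ by inclusion-maximal rows containing them, which preserves~\eqref{eq:cover}. Now $X\cup Y=\Z_n$ and no row equals $\Z_n$, so $X$ and $Y$ are not nested.

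Every row $R$ lies in $X$ or in $Y$. Indeed, if $R$ meets $X\cap Y$, this follows from (a) and maximality. If it does not, then by~\eqref{eq:cover} the arc $R$ cannot pass from $X\setminus Y$ to $Y\setminus X$.

Take a hole with rows $R_1,\dots,R_k$ and columns $c_1,\dots,c_k$. By (b), one of these columns is outside $Y$, and one is outside $X$ and hence in $Y$. After a cyclic renumbering we have $c_1,c_j\in Y$ and $c_2,\dots,c_{j-1}\notin Y$ for some $j$ with $3\le j\le k+1$. Each of $R_1,\dots,R_{j-1}$ has a column outside $Y$, so it lies in $X$. Thus $c_1,\dots,c_j\in X$, and in particular $j<k$. Now $R_1,\dots,R_{j-1},Y$ form a hole on the columns $c_1,\dots,c_j$, all of which lie in $X$. This contradicts (b).
\end{proof}

\section{Characterization by forbidden subgraphs for split circle graphs}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Induced subgraphs of circle graphs are circle graphs, so necessity follows from Lemma~\ref{lem:noncircle} in the Appendix. For sufficiency, let $G=(K,S)$ have no induced subgraph in $\cT\cup\cF$, and put $n=|K|$. The matrix $A=A(S,K)$ is tame by Lemma~\ref{lem:tame}. By Lemma~\ref{lem:model}, it is enough to find lifts satisfying~\eqref{eq:laminar}.

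\subsection{Split graphs whose matrix contains no hole}

By (c) and Theorem~\ref{thm:tucker}, $A$ has the C1P, so we may regard its rows as subintervals of $[1,n]$. By Lemma~\ref{lem:cycles}, the overlap graph has no odd chordless cycle, and so it has a proper coloring $\varepsilon$ with colors $0$ and $1$. Put $I_R=R+\varepsilon(R)n$. Two of the intervals in~\eqref{eq:laminar} can meet only if they are translates, by the same amount, of rows of the same color. Hence they do not overlap.

\subsection{Split graphs whose matrix contains a hole}\label{sec:hole}

By Lemma~\ref{lem:circular}, we may identify $K$ with $\Z_n$ so that all rows are arcs. Start with an arbitrary lift $I_R$ of each row. By Lemma~\ref{lem:normal}, for overlapping rows $R,R'$ there is a unique integer $d(R,R')$ such that $I_R$ meets $I_{R'}+d(R,R')n$. As $d(R',R)=-d(R,R')$, we can give the edge $RR'$ of the overlap graph the \emph{weight} $1+d(R,R')$ modulo~$2$.

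We claim that every chordless cycle $R_1,\dots,R_k$ has even total weight. Let $J_1,\dots,J_k,J_{k+1}$ be any lifts of $R_1,\dots,R_k,R_1$ such that each meets the next. Then $J_{k+1}=J_1+wn$, where $w$ is the sum of $d$ along the cycle, and the total weight is $k+w$. We compute $w$ in the two cases of Lemma~\ref{lem:cycles}.

\smallskip
\emph{Case (i).} Here $k$ is odd and the rows form a hole with columns $c_1,\dots,c_k$. Since $R_i$ is an arc, $c_i$ and $c_{i+1}$ are neighbors in the circular order induced on these $k$ columns. After reversing the cycle if necessary, we may therefore represent the columns by integers $c_1<\dots<c_k<c_{k+1}=c_1+n$. The arc $R_i$ joins $c_i$ to $c_{i+1}$ and avoids the other columns of the hole, so it has a lift $J_i\supseteq[c_i,c_{i+1}]$. Then $J_k$ meets $J_1+n$, and $w=1$.

\smallskip
\emph{Case (ii).} Here $k$ is even and $R_k$ contains $R_2,\dots,R_{k-2}$. Choose $J_1,\dots,J_{k-1}$ so that each meets the next. Each of $J_2,\dots,J_{k-2}$ lies in a lift of $R_k$. Since the lifts of $R_k$ are disjoint, all of them lie in the same lift $J_k$. This lift meets both $J_{k-1}$ and $J_1$, so $w=0$.

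\smallskip
In both cases $k+w$ is even, which proves the claim. A chord divides a cycle into two shorter cycles whose weights add up to its own, so by induction every cycle has even weight. Hence we can choose $\varepsilon(R)\in\{0,1\}$, working along a spanning forest, so that $\varepsilon(R)+\varepsilon(R')$ is congruent to the weight of $RR'$ for every edge. Replace each $I_R$ by $I_R+\varepsilon(R)n$. This adds $\varepsilon(R)-\varepsilon(R')$ to $d(R,R')$, so $d(R,R')$ is now odd for all overlapping rows.

Finally, suppose that $I_R+2tn$ meets $I_{R'}+2t'n$. Then $R$ and $R'$ intersect, and they do not overlap, as $d(R,R')$ would be even. Say $R\subseteq R'$. The first interval lies in a lift of $R'$, which can only be the second interval. So~\eqref{eq:laminar} holds, and $G$ is a circle graph.\qed

\section*{Final remarks and future work}

The proof gives a little more than the theorem. If the matrix of a split circle graph has a hole, then every circular-ones ordering is the order of the diameters in some circle model. If it has none, the same is true of every consecutive-ones ordering. In both cases, the rest of the model is found by solving equations in two unknowns modulo $2$.

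The thesis~\cite{P} proposes the split case as a step towards chordal circle graphs. Our argument depends on a single clique that meets every edge, and we do not know whether it can be carried along a clique tree.

\appendix
\section{Appendix: the forbidden graphs are not circle graphs}

\begin{lemma}\label{lem:noncircle}
No graph in $\cT\cup\cF$ is a circle graph.
\end{lemma}

\begin{proof}
Suppose that $G(M)$ is a circle graph, where $M$ is one of the matrices defining $\cT\cup\cF$, and take lifts $I_R$ as in Lemma~\ref{lem:model}. Consider all the intervals $I_R+jn$, and color each by the parity of $j$. By~\eqref{eq:laminar}, two intervals of the same color are nested or disjoint.

If three rows share a column $c\in[1,n]$, each has an interval containing $c$. Two of these have the same color, so their rows are nested. Hence $M\ne M_0$.

List the inclusion-maximal intervals from left to right as $\dots,J_{-1},J_0,J_1,\dots$. By periodicity, there is an $m\ge1$ with $J_{i+m}=J_i+n$ for all $i$.

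Suppose first that $J_i\cap J_{i+1}=\emptyset$ for some $i$, and let $a=\max J_i$. No interval contains both $a$ and $a+1$, so by periodicity each row has exactly one of its intervals inside $[a+1,a+n]$. These intervals show that $M$ has the C1P, and their colors show that its overlap graph is bipartite. But the Tucker matrices and $M_I(k)^*$ do not have the C1P, and the overlap graphs of $F_0$, $F_1(k)$ and $F_2(k)$ are odd cycles.

So each $J_i$ meets $J_{i+1}$. In particular, the $J_i$ cover $\Z$, and $M$ has no zero column. By maximality the colors of the $J_i$ alternate, and $J_i\cap J_{i+2}=\emptyset$. The interval $J_m=J_0+n$ is disjoint from $J_0$ and has the other color, so $m$ is odd and $m\ge3$. Choose $c_i\in J_{i-1}\cap J_i$ with $c_{i+m}=c_i+n$ for all $i$. Then $J_i$ contains $c_i$, $c_{i+1}$ and no other $c_j$. Reducing modulo $n$, we obtain a hole of odd length $m$ in $M$. This is impossible: $M_I(k)^*$ has a zero column, the Tucker matrices used in $\cT$ contain no odd hole by Theorem~\ref{thm:tucker}, and $F_0$, $F_1(k)$ and $F_2(k)$ have the C1P.
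\end{proof}

\end{document}
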